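\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\setlist[enumerate]{topsep=2pt,itemsep=0pt,label=(\arabic*)}

\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nb}{\mathrm{N}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\thk}[1]{\mathsf{thick}(#1)}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\tw}{\operatorname{tw}}

\title{Thick Forests in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{thick forest} is a graph whose vertices can be partitioned into cliques so that contracting the cliques leaves a forest. Dyer and M\"uller gave an $\cO(mn)$ time recognition algorithm for these graphs, where $n$ is the number of vertices and $m$ the number of edges. We give a deterministic $\cO(n+m)$ time algorithm, which also finds the partition.

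It follows that unipolar graphs and 2-subcolourable chordal graphs can be recognised in linear time, and that the independent sets of a thick forest can be counted with linearly many arithmetic operations.

Finally, we show that tractability does not extend to larger treewidth. If the contracted graph must have treewidth at most $k$ and girth at least $g$, recognition is NP-complete for all $k\geq2$ and $g\geq4$. We also show that 2-subcolouring is NP-complete for perfect graphs with no long holes. These results answer two questions of Dyer and M\"uller.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose the vertices of a graph are partitioned into cliques, called \emph{nodes}. Contracting each node gives a \emph{thin} graph, of which the original is a \emph{thick} version. A simple thin graph is a useful guide for algorithms, but it must first be found. The central result of Dyer and M\"uller~\cite{DM} is that this can be done in $\cO(mn)$ time when the thin graph is required to be a forest.

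We improve this bound to $\cO(n+m)$ in Theorem~\ref{thm:main}. The algorithm of~\cite{DM} works down from a root. It identifies one node at a time, and repairs earlier choices when they lead to a clash. Ours works upwards, and postpones the choices. We show in section~\ref{sec:trees} that a single search of the graph gives a nested family of connected sets, which we call \emph{branches}. A node may enter a branch in exponentially many ways. However, we show in section~\ref{sec:recog} that it is enough to record the prefixes of one ordered clique for each branch. These can be computed from the records of the smaller branches by solving at most two instances of 2SAT.

Three applications are given in section~\ref{sec:apps}. We obtain linear bounds for recognising unipolar graphs, for 2-subcolouring chordal graphs, and for counting weighted independent sets in thick forests.

Forests are the graphs of treewidth at most~1. It is asked in~\cite[Sec.\,7.2]{DM} whether recognition remains polynomial for triangle-free thin graphs of treewidth~2. We show in section~\ref{sec:cycles} that it is NP-complete, and that no lower bound on the girth helps. So, if the thin graph is restricted only by treewidth and girth, there is no tractable case beyond forests unless $\mathrm{P}=\mathrm{NP}$. We also settle the complexity of recognising thick bipartite graphs among perfect graphs with no long holes, a question raised in~\cite[Sec.\,3.1]{DM}.

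\subsection{Previous work}\label{sec:previous}

Salamon and Jeavons~\cite{SalJ} used thick trees in the study of constraint satisfaction, and MacGillivray and Yu~\cite{MacYu} considered recognition for a fixed thin graph. For thick forests we know of no bound better than the $\cO(mn)$ of~\cite{DM}.

Two special cases have a longer history. Thick stars are the \emph{unipolar} graphs. They were recognised in $\cO(n^3)$ time by Tyshkevich and Chernyak~\cite{Tysh}, by means of minimal triangulations by Eschen and Wang~\cite{EW}, and in $\cO(n^2)$ time by McDiarmid and Yolov~\cite{McYo}. The possibility of a linear bound is mentioned in~\cite[Sec.\,4.2]{DM}. Chordal thick forests are the chordal graphs having a \emph{2-subcolouring}~\cite{AJHL}. Stacho~\cite{Stacho} first recognised these in polynomial time.

In general 2-subcolouring is NP-complete, even for triangle-free planar graphs~\cite{FJLS} and planar comparability graphs~\cite{Ochem}. Both classes allow long holes. Marin and Watrigant~\cite{MW} proved that 3-subcolouring is NP-complete for cocomparability graphs, which have none.

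We use several known ideas. Our search is the maximum cardinality search of Tarjan and Yannakakis~\cite{TY}, except that all tied vertices are numbered together. The branches form an elimination tree~\cite{Liu} for this numbering. Section~\ref{sec:hub} builds on the method of~\cite{McYo} for unipolar graphs. That method labels the possible satellites with an independent set, narrows the member of this set lying in the hub to two candidates, and then solves an instance of 2SAT. We extend it to allow thick trees to hang from the hub and satellites, and we reduce the 2SAT instance from quadratic to linear size.

\subsection{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and are given by adjacency lists. For $G=(V,E)$ we put $n=|V|$ and $m=|E|$. We identify a set of vertices with the subgraph it induces. Thus we speak of the components of a set, and a \emph{clique} is a set, possibly empty, of pairwise adjacent vertices. A graph is \emph{cobipartite} if it is covered by two cliques. A \emph{long hole} is an induced cycle of length at least five.

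For a set $X$, let $\Nb(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $\Nb[X]=X\cup\Nb(X)$. The \emph{boundary} $\partial X$ is the set of vertices in $X$ with a neighbour outside $X$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.

A \emph{model} of $G$ is a partition of $V$ into nonempty cliques, its \emph{nodes}. The \emph{quotient} has the nodes as vertices, two being adjacent if some edge of $G$ joins them. A \emph{tree model} is a model whose quotient is a tree, and a \emph{thick tree} is a graph which has one. By counting and bucket sorting the edges, we can check in linear time whether a given partition is a tree model.

An instance of 2SAT is a conjunction of clauses with at most two literals each. In time linear in its size we can find a satisfying assignment or determine that there is none~\cite{APT}.

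\subsubsection{Graph classes}

For a class $\sC$, we write $G\in\thk\sC$ if the quotient of some model of $G$ is a spanning subgraph of a graph in $\sC$. This agrees with~\cite{DM}, whose notation we follow. Thus $\sF$, $\sB$ and $\sT$ are the forests, bipartite graphs and triangle-free graphs, and $\sW_k$ is the class of graphs with treewidth at most $k$. A graph is in $\thk\sF$ exactly when all its components are thick trees. The graphs in $\thk\sB$ are called \emph{2-subcolourable}.

The class $\sQ$ of \emph{quasi thick forests} consists of the graphs whose decomposition by clique cutsets has only cobipartite atoms. It is contained in the class $\sP_0$ of perfect graphs with no long holes~\cite[Sec.\,5]{DM}.

\section{Thick trees}\label{sec:trees}

Let $G=(V,E)$ be connected. Choose any $v_1\in V$, and attach a new vertex $v_0\notin V$ adjacent only to $v_1$. In this section and the next, neighbourhoods, degrees and boundaries refer to the enlarged graph. So $\partial X\neq\es$ for every nonempty $X\subseteq V$, and $\partial V=\{v_1\}$.

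\subsection{Good sets and caps}

We call a nonempty connected set $X\subseteq V$ \emph{good} if it has a tree model with $\partial X$ inside one node, and \emph{bad} otherwise. Then $G$ is a thick tree if and only if $V$ is good. A \emph{cap} of $X$ is a clique $Y\subseteq X$ such that every component of $X\sm Y$ is good. In particular, $\es$ is a cap of $X$ if and only if $X$ is good.

\begin{lem}\label{lem:cap}
$X$ is good if and only if it has a cap containing $\partial X$.
\end{lem}
\begin{proof}
Suppose $\partial X\subseteq Y\subseteq X$. Then each component $X'$ of $X\sm Y$ has $\partial X'=\Nb(Y)\cap X'$.

If $Y$ is a node of a tree model of $X$, then $X'$ is the union of the nodes of a subtree hanging from $Y$. The root of this subtree contains $\partial X'$, so $X'$ is good. Hence $Y$ is a cap.

Conversely, if $Y$ is a cap, take a tree model of each $X'$ with $\partial X'$ inside one node. Then $Y$ is adjacent to exactly one node of each of these models. Together with $Y$, they form a tree model of $X$.
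\end{proof}

\subsection{Branches}

We give each vertex a number $\tau(v)$ as follows.

\medskip\noindent\texttt{SEARCH}
\begin{enumerate}
\item Set $\tau(v_0)\gets0$.
\item In round $t=1,2,\ldots$, let $V_t$ be the set of \emph{all} unnumbered vertices having the greatest number of numbered neighbours. Set $\tau(v)\gets t$ for all $v\in V_t$. Stop when all vertices are numbered.
\end{enumerate}
\medskip

To implement this, keep the unnumbered vertices in buckets according to their counts of numbered neighbours. Each edge causes at most one increment of a count, and each increment raises the index of the highest nonempty bucket by at most one. So \texttt{SEARCH} takes $\cO(n+m)$ time.

A \emph{branch} is a component of $\{v:\tau(v)\geq t\}$ for some $t\geq1$. For a branch $D$, let $\tau(D)$ be the least number in $D$, and let $\tp(D)=D\cap V_{\tau(D)}$. The components of $D\sm\tp(D)$ are again branches, the \emph{children} of $D$. Each has a neighbour in $\tp(D)$, since $D$ is connected. The branches form a tree with root $V$, and their tops partition $V$.

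For $w\in D$, let $d_D(w)=|\Nb(w)\sm D|$. This is the number of neighbours of $w$ numbered before round $\tau(D)$. Let $\delta(D)=\max_{w\in D}d_D(w)$.

\begin{lem}\label{lem:top}
For every branch $D$, we have $\tp(D)=\{w\in D:d_D(w)=\delta(D)\}\subseteq\partial D$.
\end{lem}
\begin{proof}
At the start of round $\tau(D)$, each $w\in D$ is unnumbered and has count $d_D(w)$. The greatest count is attained in $D$, and exactly the vertices attaining it are numbered. Also $\delta(D)>0$, because $\partial D\neq\es$.
\end{proof}

We store a branch as its top, with pointers to its children.

\begin{lem}\label{lem:branches}
If $G$ is a thick tree, the tree of branches can be constructed in $\cO(n+m)$ time.
\end{lem}
\begin{proof}
Fix a tree model of $G$, and add $\{v_0\}$ as its root. We first show that
\begin{equation}\label{eq:mono}
\tau(u)\leq\tau(w)\quad\text{if the node of $u$ is a proper ancestor of the node of $w$.}
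\end{equation}
Let $\bs u$ be a node, and let $X$ be the union of a child of $\bs u$ and all its descendants. Consider the first round in which some $x\in X$ is numbered. At its start, all numbered neighbours of $x$ lie in the clique $\bs u$. So every unnumbered vertex of $\bs u$ has count at least that of $x$, and is numbered in this round. This proves~\eqref{eq:mono}.

For a branch $D$, let $R(D)=\Nb[\tp(D)]\cap D$. We claim that every $s\in\Nb(D)$ has a neighbour in $R(D)$. The nodes meeting $D$ form a subtree, with root $\bs u$ say. By~\eqref{eq:mono}, $\bs u$ contains some $u\in\tp(D)$. Let $w\in D$ be adjacent to $s$. If $w\in\bs u$, then $w\in R(D)$. Otherwise $w$ lies in a proper descendant of $\bs u$, so $s$ lies in $\bs u$ or in a proper descendant. Since $\tau(s)<\tau(u)$, \eqref{eq:mono} gives $s\in\bs u$. Then $s$ is adjacent to $u$, proving the claim.

Let $p(D)$ be the greatest number in $\Nb(D)$. We construct the branches in decreasing order of $t=\tau(D)$, and find $p(D)$ and $\Nb(D)\cap V_{p(D)}$ for each $D\neq V$. At stage $t$, form a graph from $G[V_t]$ by adding a vertex for each branch $C$ with $p(C)=t$, joined to $\Nb(C)\cap V_t$. Its components give the tops and children of the branches $D$ with $\tau(D)=t$.

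For each such $D$, we find $R(D)$ from the adjacency lists of $\tp(D)$. We keep a second copy of all the lists, bucket sorted by decreasing $\tau$, from which the entries numbered at least $t$ have been deleted. By the claim, $p(D)$ is the greatest number at the head of the list of a vertex in $R(D)$. Reading the leading entries with this number gives $\Nb(D)\cap V_{p(D)}$.

The sets $R(D)$ have total size $\cO(n+m)$. An entry $s$ in the list of $w$ is reported only when $D$ is the component of $\{v:\tau(v)>\tau(s)\}$ containing $w$, hence at most once. So the total time is linear.
\end{proof}

\subsection{Profiles}

Let $D$ be a branch and $B\subseteq\Nb(D)$. We say that a cap $Y$ of $D$ \emph{fits} $B$ if $Y$ is complete to $B$, and no vertex of $D\sm Y$ has a neighbour in $\Nb(D)\sm B$. The situation to keep in mind is that $B\cup Y$ is a node, and $\Nb(D)\sm B$ lies in its parent. Note that $Y$ fits $\es$ if and only if $\partial D\subseteq Y$.

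A \emph{profile} of $D$ is an ordered clique $\sigma(D)\subseteq D$, either empty or beginning in $\tp(D)$, in which some prefixes are \emph{marked} so that
\begin{enumerate}[label=(P\arabic*)]
\item every marked prefix is a cap of $D$;\label{P1}
\item the empty prefix is marked if $D$ is good;\label{P2}
\item for each $B\subseteq\Nb(D)$, if some cap of $D$ fits $B$, then some marked prefix fits $B$.\label{P3}
\end{enumerate}
So $D$ is good if and only if the empty prefix is marked. In that case some marked prefix contains $\partial D$, by Lemma~\ref{lem:cap} and~\ref{P3}.

\section{Recognising a thick forest in linear time}\label{sec:recog}

We will prove the following.

\begin{thm}\label{thm:main}
There is a deterministic $\cO(n+m)$ time algorithm which decides whether a graph is a thick forest and, if it is, returns a model whose quotient is a forest.
\end{thm}

Components can be treated separately, so we continue to assume that $G$ is connected. We compute a profile for each branch, in decreasing order of $\tau(D)$, and accept if $V$ is good. Throughout this section $D$ is a branch whose children already have profiles, and
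\[ U=\tp(D),\qquad S=\Nb(D),\qquad F=G[U]. \]
Thus $\Nb(C)\subseteq U\cup S$ for every child $C$. In section~\ref{sec:hub} we look for a cap inside $U$. In section~\ref{sec:profile} we complete the profile, and in section~\ref{sec:time} we bound the running time.

\subsection{Finding a hub}\label{sec:hub}

Consider a partition of $U$ into a clique $Y$, the \emph{hub}, and pairwise anticomplete nonempty cliques, the \emph{satellites}. The hub may be empty. We call a child $C$ \emph{free} if it is good, and $\Nb(C)$ lies either within $Y\cup S$ or within one satellite. The partition is a \emph{layout} if
\begin{enumerate}[label=(\alph*)]
\item for every child $C$ which is not free, $\Nb(C)\sm(Y\cup S)$ is a satellite, and some cap of $C$ fits it;
\item no satellite arises in this way from two children which are not free.
\end{enumerate}
In~(a) we say that $C$ is \emph{tied} to the satellite.

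\begin{lem}\label{lem:layout}
A set $Y\subseteq U$ is a cap of $D$ if and only if it is the hub of a layout.
\end{lem}
\begin{proof}
Let $Y$ be a cap. By Lemma~\ref{lem:cap}, each component $X$ of $D\sm Y$ has a cap $K\supseteq\partial X$. By Lemma~\ref{lem:top}, $B=X\cap U$ is contained in $\partial X$, so is a clique. Take the nonempty sets $B$ as the satellites.

Let $C\subseteq X$ be a child, so $\Nb(C)\subseteq Y\cup S\cup B$. If $B=\es$, then $C=X$, and $C$ is free. Otherwise let $Z=K\cap C$. The components of $C\sm Z$ are components of $X\sm K$, so $Z$ is a cap of $C$. It is complete to $B$, and contains every vertex of $C$ with a neighbour in $Y\cup S$. If $Z=\es$, it follows that $C$ is good and $\Nb(C)\subseteq B$, so $C$ is free. If $Z\neq\es$, it follows that $B=\Nb(C)\sm(Y\cup S)$ and $Z$ fits $B$. The clique $K$ meets at most one child, so we have a layout.

Conversely, let $Y$ be the hub of a layout. No child has neighbours in two satellites. So a component $X$ of $D\sm Y$ is either a free child, which is good, or a satellite $B$ together with the children adjacent to it. In the second case, let $Z$ be a cap fitting $B$ in the child $C$ tied to $B$, or let $Z=\es$ if no child is tied to $B$. Then $B\cup Z$ is a clique containing $\partial X$. Its removal from $X$ leaves free children and components of $C\sm Z$, all of which are good. So $X$ is good by Lemma~\ref{lem:cap}.
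\end{proof}

The following algorithm searches for a layout. It first selects, for each vertex of $U$, the only satellite in which that vertex may be placed. It then selects, for each satellite, the only child which may be tied to it.

\medskip\noindent\texttt{HUB}
\begin{enumerate}
\item For each bad child $C$, \emph{flag} one vertex of $U$ having the most neighbours in $C$. Order $U$ by nondecreasing degree in $F$, with flagged vertices first among those of equal degree. Scan $U$ in this order, putting a vertex into $I$ if it has no neighbour already in $I$.\label{h:greedy}
\item An \emph{item} is a vertex of $U$ or a child of $D$. For an item $x$, let $I(x)=I\cap\Nb[x]$. If there is an item with $|I(x)|=2$, fix one such item $x_0$, and perform steps \ref{h:label}--\ref{h:solve} for each of the two choices of $a^*\in I(x_0)$. Otherwise perform them once, with any $a^*\in I$.\label{h:guess}
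\item For each item with $I(x)\neq\es$, choose a \emph{label} $c(x)\in I(x)$, different from $a^*$ if possible. Since $I$ is a maximal independent set of $F$, every vertex of $U$ receives a label. For $i\in I$, let $U_i$ be the set of vertices with label $i$.\label{h:label}
\item For each $i$ which labels some child, choose a \emph{principal} child $C_i$ with label $i$. If possible, choose one which is bad or has a neighbour in $S$. Otherwise choose one with $|\Nb(C_i)|$ greatest.\label{h:principal}
\item Look for a set $Y\subseteq U$, and a marked prefix $Z_i$ of each $\sigma(C_i)$, satisfying the following conditions, where $B_i=U_i\sm Y$.\label{h:solve}
\begin{enumerate}[label=(H\arabic*)]
\item $Y$ is a clique.
\item The $B_i$ are pairwise anticomplete cliques.
\item Every nonprincipal child $C$ is good, and $\Nb(C)$ lies within $Y\cup S$ or within one $B_i$.
\item For every principal child, $\Nb(C_i)\subseteq Y\cup S\cup B_i$, and $Z_i$ is complete to $B_i$ and contains all vertices of $C_i$ with a neighbour in $Y\cup S$.
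\end{enumerate}
\item Return $Y$ if a solution has been found. Otherwise report failure.
\end{enumerate}

\begin{lem}\label{lem:meets}
If a layout has a hub of greatest possible size, then each of its satellites meets $I$.
\end{lem}
\begin{proof}
A bad child $C$ is not free, so it is tied to a satellite $B$, and has a cap $Z$ fitting $B$. We first show that the vertex $u$ flagged for $C$ lies in $B$. Since $u\in\Nb(C)\cap U$, the alternative is $u\in Y$. Then
\[ \Nb(u)\cap C\subseteq Z\subseteq\Nb(b)\cap C\qquad(b\in B), \]
and these are equalities by the choice of $u$. So $Z$ contains every vertex of $C$ with a neighbour in $B$, and hence contains $\partial C$. This contradicts Lemma~\ref{lem:cap}. In particular, no vertex of the hub is flagged.

Now suppose that a satellite $B$ misses $I$. Each $b\in B$ has an earlier neighbour in $I$, which must lie in $Y$. As $Y$ is a clique, this is the same vertex $a$ for all $b$. Hence
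\[ \Nb[b]\cap U\subseteq Y\cup B\subseteq\Nb[a]\cap U\qquad(b\in B). \]
Since $a$ precedes $b$, its degree in $F$ is at most that of $b$, so these too are equalities. Thus $Y\cup B$ is a clique. Also $a$ is unflagged and precedes $b$, with the same degree, so no $b\in B$ is flagged. By the first paragraph, all children adjacent to $B$ are good.

Move $B$ into the hub. The children adjacent to $B$ are then free, and the other children are unaffected. This gives a layout with a larger hub, a contradiction.
\end{proof}

\begin{lem}\label{lem:hub}
\texttt{HUB} returns a cap of $D$ contained in $U$ if there is one, and otherwise reports failure.
\end{lem}
\begin{proof}
Given a solution of (H1)--(H4), take the nonempty $B_i$ as satellites. The nonprincipal children are free. Consider a principal child $C_i$. If $B_i=\es$, then $\Nb(C_i)\subseteq Y\cup S$ and the cap $Z_i$ contains $\partial C_i$, so $C_i$ is free. If $Z_i=\es$, then $C_i$ is good and $\Nb(C_i)\subseteq B_i$, so again it is free. Otherwise $B_i=\Nb(C_i)\sm(Y\cup S)$, and $Z_i$ fits $B_i$. So we have a layout, and $Y$ is a cap by Lemma~\ref{lem:layout}.

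Conversely, suppose that $U$ contains a cap, and take a layout with hub $Y$ of greatest size. By Lemma~\ref{lem:meets}, each satellite contains exactly one $i\in I$. Call this satellite $B'_i$. The hub contains at most one vertex of $I$. If there is one, call it $a$, and put $B'_a=\es$.

Suppose that $a$ and $x_0$ both exist. Then $a\in I(x_0)$. This is clear if $x_0$ is a vertex of $Y$. Otherwise $\Nb[x_0]$ meets at most one satellite, so one of the two members of $I(x_0)$ is in the hub. In this case we consider the run with $a^*=a$. If $a$ or $x_0$ does not exist, we consider any run.

Let $i\in I\sm Y$, and let $x$ be a vertex of $B'_i$ or a child adjacent to $i$. Then $I(x)$ is $\{i\}$ or $\{i,a\}$. In the second case $x_0$ exists, so $a^*=a$. Thus $c(x)=i$ in both cases. It follows that $B_i=B'_i$ for all $i\in I$, so (H1) and (H2) hold.

Next, let $C$ be tied to $B_i$. Then $i\in B_i\subseteq\Nb(C)$, so $c(C)=i$. We claim that $C=C_i$. If not, $C_i$ is free, because it is adjacent to $i\in B_i$ and only one child is tied to $B_i$. So $C_i$ is good and $\Nb(C_i)\subseteq B_i$. By the rule in step~\ref{h:principal}, $C$ is then good, and $|\Nb(C)|\leq|\Nb(C_i)|\leq|B_i|$. Hence $\Nb(C)=B_i$ and $C$ is free, a contradiction. So all nonprincipal children are free, which is (H3).

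Finally we choose the $Z_i$. If $C_i$ is tied, then it is tied to $B_i$, by the previous paragraph, and \ref{P3} gives a marked prefix fitting $B_i$. If $C_i$ is free and $\Nb(C_i)$ lies in a satellite, that satellite is $B_i$, and we take $Z_i=\es$. If $C_i$ is free and $\Nb(C_i)\subseteq Y\cup S$, then $i=a$ and $B_i=\es$, and we take a marked prefix containing $\partial C_i$. In each case (H4) holds.
\end{proof}

\subsection{Completing a profile}\label{sec:profile}

We now show that one cap inside $U$ is enough, and that all other caps we need come from a single child.

\medskip\noindent\texttt{PROFILE}
\begin{enumerate}
\item Run \texttt{HUB}. If it returns $Y_0$, let $\sigma(D)$ be $Y_0$ in any order, and mark the prefix $Y_0$. Otherwise let $\sigma(D)$ be empty, with nothing marked.\label{p:hub}
\item If $U$ is not a clique, go to step~\ref{p:empty}. Otherwise append the remaining vertices of $U$ to $\sigma(D)$. If $D$ has no children, mark $U$ and go to step~\ref{p:empty}.\label{p:top}
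\item Let $C^*$ be a bad child if there is one, and otherwise a child with $\delta(C^*)$ greatest. Append the longest prefix of $\sigma(C^*)$ which is complete to $U$. If all other children are good, mark $U\cup Z$ for every marked prefix $Z$ of $\sigma(C^*)$ which is complete to $U$.\label{p:child}
\item If some marked prefix contains $\partial D$, mark the empty prefix.\label{p:empty}
\end{enumerate}

\begin{lem}\label{lem:profile}
\texttt{PROFILE} constructs a profile of $D$.
\end{lem}
\begin{proof}
By construction, $\sigma(D)$ is a clique which is empty or begins in $U$. A prefix marked in step~\ref{p:hub} is a cap by Lemma~\ref{lem:hub}, and one marked in step~\ref{p:top} is the whole of $D$. In step~\ref{p:child}, the components of $D\sm(U\cup Z)$ are the other children and the components of $C^*\sm Z$, so are good. Step~\ref{p:empty} is justified by Lemma~\ref{lem:cap}. This gives~\ref{P1}.

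Let $Y$ be a nonempty cap which fits $B\subseteq S$. We claim that some prefix marked in steps \ref{p:hub}--\ref{p:child} fits $B$.

Suppose first that there is a vertex $u\in U\sm Y$. For every $y\in Y$ we have
\[ \Nb(u)\sm D\subseteq B\subseteq\Nb(y)\sm D. \]
By Lemma~\ref{lem:top} these are equalities, and $y\in U$. So $Y\subseteq U$, and \texttt{HUB} returns some cap $Y_0$. Moreover, no vertex of $Y$ or of $D\sm Y$ has a neighbour in $S\sm B$, so $B=S$. Then $\delta(D)=d_D(u)=|S|$, and $U$ is complete to $S$ by Lemma~\ref{lem:top}. Hence $Y_0$ fits $B$.

Now suppose that $U\subseteq Y$, so $U$ is a clique complete to $B$. If $U$ is itself a cap fitting $B$, then all children are good, and $U$ is marked in step~\ref{p:top} or~\ref{p:child}. So assume otherwise. Then $Y'=Y\sm U$ is a nonempty clique, and lies in one child $C$. It is a cap of $C$, and all other children are good.

We show that $C=C^*$. This is immediate if $C$ is bad. If $C$ is good, then $U$ is a cap, and so does not fit $B$. Thus some $w\in D\sm U$ has a neighbour in $S\sm B$. Since $Y$ fits $B$, we have $w\in Y'$, so $w$ is also complete to $U\cup B$. Therefore $\delta(C)>|U|+|B|$. Any other child $C'$ is disjoint from $Y$, so $\Nb(C')\subseteq U\cup B$ and $\delta(C')\leq|U|+|B|$. Hence $C=C^*$.

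The cap $Y'$ of $C$ fits $U\cup B\subseteq\Nb(C)$. By~\ref{P3} for $C$, so does some marked prefix $Z$ of $\sigma(C)$. Then $U\cup Z$ is marked in step~\ref{p:child}, and is complete to $B$. Neither $C\sm Z$ nor any other child has a neighbour in $S\sm B$. So $U\cup Z$ fits $B$, and the claim is proved.

If $D$ is good, Lemma~\ref{lem:cap} gives a nonempty cap fitting $\es$. By the claim, step~\ref{p:empty} then marks the empty prefix, which is~\ref{P2}. Property~\ref{P3} follows from the claim for nonempty caps, and from~\ref{P2} for the empty cap.
\end{proof}

For example, let $G$ be the 4-cycle $(abcd)$ with $v_1=a$. The rounds number $\{a\}$, $\{b,d\}$ and $\{c\}$, so the branches are $V$, $C=\{b,c,d\}$ and $\{c\}$. The branch $C$ is bad, because $\partial C=\{b,d\}$ is not a clique. Its caps $\{b\}$ and $\{d\}$ both fit $\{a\}$, and \texttt{HUB} keeps one of them, say $\{b\}$. Then $\{a,b\}$ is marked in the profile of $V$, leading to the model $\{a,b\},\{c,d\}$. If a second 4-cycle is attached at $a$, then $V$ has two bad children. Nothing is marked in its profile, and the graph is rejected.

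\subsection{Running time analysis}\label{sec:time}

Let
\[ \rho(D)=\sum_{u\in U}\deg(u)+\sum_{C}|\sigma(C)|, \]
where $C$ runs over the children of $D$. The tops partition $V$, and a nonempty $\sigma(C)$ is a clique meeting $\tp(C)$. Hence $\sum_D\rho(D)=\cO(n+m)$. Note that $D$ has at most $\rho(D)$ children.

We cannot afford to inspect all of $D$ or all of $S$ for each branch. Instead we use the following data, which cost $\cO(n+m)$ time in total.
\begin{enumerate}[label=(\roman*)]
\item For each edge $uw$ with $u\in U$ and $w\in D\sm U$, we record the child of $D$ containing $w$. This needs one depth-first traversal of the tree of branches. When it reaches the branch whose top contains $w$, the required child follows $D$ on the stack.
\item While treating the branches with $\tau(D)=t$, we keep for each vertex $w$ the number of its neighbours numbered before round $t$. For $w\in D$ this is $d_D(w)$.
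\item We record the number $e(D)$ of edges leaving $D$. If $e(C,U)$ edges join the child $C$ to $U$, then $e(C,S)=e(C)-e(C,U)$ edges join it to $S$. So $e(D)=\sum_{u\in U}d_D(u)+\sum_Ce(C,S)$.
\end{enumerate}
A set $Z\subseteq D$ contains $\partial D$ if and only if $\sum_{w\in Z}d_D(w)=e(D)$. Similarly, $Z\subseteq C$ contains all vertices of $C$ with a neighbour in $S$ if and only if this sum is $e(C,S)$. Running sums therefore test all prefixes of a profile in one pass.

With these data, everything in \texttt{HUB} and \texttt{PROFILE}, apart from step~\ref{h:solve} of \texttt{HUB}, needs only a bucket sort of $U$ and a bounded number of passes over the adjacency lists of $U$ and the profiles of the children. This takes $\cO(\rho(D))$ time. For the remaining step we must avoid writing a clause for each nonedge of $F$.

\begin{lem}\label{lem:2sat}
Step~\ref{h:solve} of \texttt{HUB} can be performed in $\cO(\rho(D))$ time.
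\end{lem}
\begin{proof}
We construct an equivalent instance of 2SAT in this time. For $u\in U$, the variable $h_u$ means that $u\in Y$. We represent an integer $j\in\{0,\ldots,p\}$ by variables $\langle j\geq r\rangle$ for $0\leq r\leq p+1$. The first is true, the last is false, and each implies its predecessor. Then $j\geq r$ and $j\leq r$ are literals, and $j\neq r$ is a clause with two literals.

In any solution $U_i$ is covered by two cliques, so spans at least $|U_i|(|U_i|-2)/4$ edges. We check this first, and stop if it fails. So we may assume that $\sum_i|U_i|^2=\cO(\rho(D))$.

For (H2), we write $h_u\vee h_v$ for each adjacent pair $u,v\in U$ with different labels, and for each nonadjacent pair with the same label.

For (H1), take a maximal matching $M$ among the edges of $F$ whose ends have different labels. By (H2), $Y$ must contain an end of each edge of $M$. So, in a solution, each vertex of $Y$ has degree at least $|M|-1$ in $F$. We write $\neg h_u$ for all $u$ of smaller degree. For every other $u$, we write $\neg h_u\vee\neg h_v$ for each nonneighbour $v\neq u$ which is covered by $M$ or lies in $U_{c(u)}$. There are at most $2(\deg_F(u)+1)+|U_{c(u)}|$ vertices $v$ to examine, and these bounds sum to $\cO(\rho(D))$.

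Any nonadjacent pair not yet excluded from $Y$ consists of two uncovered vertices with different labels. Conversely, every two such vertices are nonadjacent, since $M$ is maximal. So it remains to say that all uncovered vertices of $Y$ have the same label. Number the labels consecutively, introduce an integer $\ell$, and write $h_u\Rightarrow\ell\geq c(u)$ and $h_u\Rightarrow\ell\leq c(u)$ for each uncovered $u$.

For (H3), we stop if a nonprincipal child is bad. For each nonprincipal child $C$, we make the $h_u$ with $u\in\Nb(C)\cap U$ equal, using a cycle of implications. We also require them to be true, unless $\Nb(C)$ lies within one $U_i$.

For (H4), introduce the integer $j_i=|Z_i|$, and exclude the lengths of unmarked prefixes. For $T\subseteq U\cup S$, let $\alpha_i(T)$ be the length of the shortest prefix of $\sigma(C_i)$ containing $\Nb(T)\cap C_i$, or $|\sigma(C_i)|+1$ if there is none. Let $\beta_i(u)$ be the length of the longest prefix contained in $\Nb(u)$. Then (H4) is expressed by $j_i\geq\alpha_i(S)$ and
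\begin{align*}
&h_u &&(u\in(\Nb(C_i)\cap U)\sm U_i),\\
&h_u\Rightarrow j_i\geq\alpha_i(\{u\}) &&(u\in\Nb(C_i)\cap U),\\
&\neg h_u\Rightarrow j_i\leq\beta_i(u) &&(u\in U_i).
\end{align*}
Running sums give $\alpha_i(S)$. Once the positions of the vertices in the $\sigma(C_i)$ are stored in an array, all the values needed for a given $u$ can be found in $\cO(\deg(u))$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is a thick tree. By Lemmas~\ref{lem:branches}, \ref{lem:profile} and~\ref{lem:2sat}, we obtain profiles of all branches in $\cO(n+m)$ time, and the empty prefix of $\sigma(V)$ is marked.

We recover a model by working downwards from $(V,\es)$. A pair $(D,Y)$ consists of a branch and a marked prefix whose vertices have already been placed in a node. We treat it according to the step of \texttt{PROFILE} which first marked $Y$.
\begin{itemize}[topsep=2pt,itemsep=0pt]
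\item Step~\ref{p:hub}. Make a node of each nonempty set $B_i\cup Z_i$ in the stored solution, taking $Z_i=\es$ if there is no child $C_i$. Continue with the pairs $(C_i,Z_i)$, and with $(C,\es)$ for the nonprincipal children.
\item Step~\ref{p:top}. There is nothing to do.
\item Step~\ref{p:child}. Continue with $(C^*,Y\sm U)$, and with $(C,\es)$ for the other children.
\item Step~\ref{p:empty}. Make a node of a marked prefix $Y'\supseteq\partial D$, and continue with $(D,Y')$.
\end{itemize}
This carries out the constructions in the proofs of Lemmas~\ref{lem:cap} and~\ref{lem:layout}, so it gives a tree model. Each branch is visited at most twice, and the time is again linear.

Thus there is a constant $\kappa$ such that, on any thick tree, the algorithm returns a tree model within $\kappa(n+m)$ steps. On an arbitrary connected graph, to which Lemma~\ref{lem:branches} may not apply, we run it for at most this many steps. We accept only if it has returned a partition which we verify to be a tree model.
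\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Recognising a unipolar graph}

A graph is unipolar if it has a clique whose removal leaves a disjoint union of cliques. The following improves the $\cO(n^2)$ bound of~\cite{McYo}.

\begin{cor}
Unipolar graphs can be recognised, and a suitable clique found, in $\cO(n+m)$ time.
\end{cor}
\begin{proof}
Form $G'$ by adding a vertex $v$ adjacent to all of $G$. If $G$ is unipolar, adding $v$ to the removed clique gives a model of $G'$ whose quotient is a star. Conversely, in a tree model of $G'$, the node $\bs u$ containing $v$ is adjacent to all other nodes. So these are pairwise anticomplete, and $\bs u\sm\{v\}$ is the required clique. Now apply Theorem~\ref{thm:main} to $G'$.
\end{proof}

\subsection{Subcolouring a chordal graph}

\begin{cor}\label{cor:chordal}
In $\cO(n+m)$ time we can find a 2-subcolouring of a chordal graph, or determine that it has none.
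\end{cor}
\begin{proof}
Contracting edges preserves chordality, and a graph which is both chordal and bipartite is a forest. So a chordal graph is 2-subcolourable if and only if it is a thick forest, as shown in~\cite[Sec.\,3.2]{DM}. Apply Theorem~\ref{thm:main}, and 2-colour the quotient.
\end{proof}

\subsection{Counting independent sets}

Give each vertex a weight $\lambda(v)\geq0$, and give each set the product of the weights of its vertices. A polynomial time algorithm for the total weight of the independent sets is given in~\cite[Sec.\,6.1]{DM}, for the whole class $\sQ$. For thick forests we have the following.

\begin{cor}
The total weight of the independent sets of a thick forest can be computed with $\cO(n+m)$ arithmetic operations.
\end{cor}
\begin{proof}
The total is multiplicative over components, so take a rooted tree model of one component. For a node $\bs u$, let $W(\bs u)\geq1$ be the total weight of the independent sets in the union of $\bs u$ and its descendants. For $v\in\bs u$, let $W_v$ be the contribution of those which contain $v$. With $\bs w$ running over the children of $\bs u$, and $P=\prod_{\bs w}W(\bs w)$, we have
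\[ W_v=\lambda(v)\,P\prod_{\bs w}\Big(1-\frac{1}{W(\bs w)}\sum_{x\in\Nb(v)\cap\bs w}W_x\Big),\qquad W(\bs u)=P+\sum_{v\in\bs u}W_v. \]
Only the children meeting $\Nb(v)$ can give a factor different from~1. So, given $P$, the value $W_v$ costs $\cO(1+\deg(v))$ operations.
\end{proof}

\section{Thin graphs with cycles}\label{sec:cycles}

We now show that Theorem~\ref{thm:main} has no analogue for larger treewidth, even with a polynomial time bound, unless $\mathrm{P}=\mathrm{NP}$. This was shown in~\cite[Sec.\,7.2]{DM} when the thin graph may contain triangles, so we exclude these.

We reduce from monotone not-all-equal 3SAT, which is NP-complete~\cite{Lovasz,Schaefer}. An instance is a nonempty set of clauses $(x,y,z)$, each consisting of three distinct variables. A truth assignment $\phi$ \emph{satisfies} it if $\phi$ is not constant on any clause. Let $L$ be the graph with two vertices $x,\bar x$ for each variable, and all edges except the pairs $x\bar x$.

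\begin{lem}\label{lem:literals}
Let $G$ contain $L$ as an induced subgraph, and let every vertex outside $L$ have at most one neighbour in $L$. In any model of $G$ with triangle-free quotient, $L$ is the union of two adjacent nodes $\bs a,\bs b$. These are the sets of true and false literals of some assignment.
\end{lem}
\begin{proof}
A triangle of $G$ meets at most two nodes. Fix a variable $x$, and let $\bs a$ and $\bs b$ be the nodes of $x$ and $\bar x$. Suppose a literal $y$ lies in a third node $\bs c$, and let $z$ be a third variable. The triangles $xyz$ and $\bar xyz$ give $z\in(\bs a\cup\bs c)\cap(\bs b\cup\bs c)=\bs c$. In the same way $\bar z\in\bs c$, which is impossible.

So $L\subseteq\bs a\cup\bs b$, and each of these nodes contains exactly one literal of each variable. They are therefore adjacent. Each contains at least three vertices of $L$, so contains no other vertex.
\end{proof}

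\subsection{Bipartite thin graphs}

\begin{thm}\label{thm:sandwich}
Let $\sC$ be any class with $\sW_2\cap\sB\subseteq\sC\subseteq\sT$. Then deciding whether $G\in\thk\sC$ is NP-hard, even for $G\in\sQ$.
\end{thm}
\begin{proof}
Start with $L$. For each clause $(x,y,z)$, add a new triangle $pqr$ and the edges $px$, $q\bar y$ and $rz$. Then add a vertex $s$ adjacent to $p,q$, and a vertex $s'$ adjacent to $q,r$. The resulting graph $G$ is obtained by gluing cobipartite graphs along cliques. These are $L$, the prisms $\{x,\bar y,z,p,q,r\}$, and the triangles $pqs$ and $qrs'$. So $G\in\sQ$.

Suppose that $G\in\thk\sC$. Then $G$ has a model with triangle-free quotient, and Lemma~\ref{lem:literals} gives an assignment $\phi$. Suppose $\phi$ is constant on a clause, so that $x,z\in\bs a$ and $\bar y\in\bs b$, say. No third node is adjacent to both $\bs a$ and $\bs b$, so the node of $q$ contains neither $p$ nor $r$. The triangle $pqr$ meets at most two nodes, so $p$ and $r$ share a node. The triangle $pqs$ also meets at most two nodes, and $s$ is not adjacent to $r$. Hence $s$ is in the node of $q$. By symmetry, so is $s'$. But $s$ and $s'$ are not adjacent. Thus $\phi$ is satisfying.

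Conversely, let $\phi$ be satisfying, and let $\bs a,\bs b$ be its sets of true and false literals. For each clause we take the nodes
\begin{align*}
&\{p,q,r\},\ \{s\},\ \{s'\} &&\text{if }\phi(x)=\phi(z)\neq\phi(y),\\
&\{p,s\},\ \{q,r\},\ \{s'\} &&\text{if }\phi(x)=\phi(y)\neq\phi(z),\\
&\{p,q\},\ \{r,s'\},\ \{s\} &&\text{if }\phi(x)\neq\phi(y)=\phi(z).
\end{align*}
In the quotient, the first case attaches a tree to $\bs a$ or $\bs b$. Each of the others adds a 4-cycle through the edge $\bs{ab}$, with one pendant vertex. So the quotient is in $\sW_2\cap\sB\subseteq\sC$.
\end{proof}

For $\sC=\sW_2\cap\sT$ or $\sC=\sB$, a model is a certificate of membership. Since $\sQ\subseteq\sP_0$, this answers the two questions from~\cite{DM}.

\begin{cor}
Recognition of $\thk{\sW_2\cap\sT}$ is NP-complete. Deciding 2-subcolourability is NP-complete for graphs in $\sQ$, and hence for graphs in $\sP_0$.\qed
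\end{cor}

So Corollary~\ref{cor:chordal} does not survive when the atoms of the clique cutset decomposition may be cobipartite graphs as well as cliques, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Thin graphs of large girth}

The quotients in Theorem~\ref{thm:sandwich} have many 4-cycles, but short cycles are not the source of the difficulty. We use three standard facts about treewidth, besides its monotonicity under minors. Adding a vertex adjacent to all others increases treewidth by one. Gluing graphs along a clique gives the maximum of their treewidths. For $k\geq2$, replacing an edge by one or more internally disjoint paths preserves membership of $\sW_k$.

\begin{thm}\label{thm:girth}
For all fixed $k\geq2$ and $g\geq4$, it is NP-complete to decide whether a graph has a model whose quotient has treewidth at most $k$ and girth at least $g$.
\end{thm}
\begin{proof}
A model, with a tree decomposition of its quotient, is a certificate. For hardness, say that we \emph{wire} two vertices when we join them by a path of length $g$ with new interior vertices.

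Start with $L$. For each clause $(x,y,z)$, add vertices $p$ and $q$. Wire $p$ to $q$, $x$ and $\bar y$, and wire $q$ to $y$ and $\bar z$. Then add a set $K$ of $k-2$ vertices. Wire these to each other, to every $p$ and $q$, and to both literals of one fixed variable. Call the resulting graph $G$.

Let $\phi$ be an assignment, with true literals $\bs a$ and false literals $\bs b$. Let $H_\phi$ be obtained from $G$ by contracting $\bs a$ and $\bs b$. Let $M_\phi$ be the simple graph obtained from $H_\phi$ by replacing each wire with an edge. Each vertex of $K$ is adjacent to all other vertices of $M_\phi$, so
\[ \tw(M_\phi)=k-2+\tw(M_\phi\sm K). \]
The graph $M_\phi\sm K$ consists of the graphs on $\{\bs a,\bs b,p,q\}$, one for each clause, glued along the edge $\bs{ab}$. It has treewidth at most~2 if and only if none of these is $K_4$. Now $p$ is adjacent to both $\bs a$ and $\bs b$ exactly when $\phi(x)=\phi(y)$, and $q$ is adjacent to both exactly when $\phi(y)=\phi(z)$. Therefore $\tw(M_\phi)\leq k$ if and only if $\phi$ is satisfying.

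If $\phi$ is satisfying, then $H_\phi$ is a quotient of treewidth at most $k$. Each of its cycles contains a whole wire, so its girth is at least $g$.

Conversely, take a model whose quotient $H$ has the required treewidth and girth. Lemma~\ref{lem:literals} gives an assignment $\phi$. Since $G\sm L$ is triangle-free, each node other than $\bs a,\bs b$ is a vertex or an edge. So $H$ is obtained from $H_\phi$ by contracting a matching which avoids $\bs a$ and $\bs b$. At least two edges of each wire remain, and $M_\phi$ is a minor of $H$. Hence $\tw(M_\phi)\leq k$, and $\phi$ is satisfying.
\end{proof}

Both reductions rely on thin graphs with large $K_{2,t}$ minors. They say nothing about triangle-free outerplanar thin graphs, and we do not know the complexity of recognition in that case.

\end{document}
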